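\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\sF}{{\mathscr F}}
\newcommand{\sL}{{\mathscr L}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
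\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Convective Turing bifurcation without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wheeler and Zumbrun showed that periodic waves of the complex Ginzburg-Landau equation persist as exact traveling waves near a Turing bifurcation, provided that the traveling-wave equation is nonsingular. We replace this proviso by a resolvent bound that allows the loss of one derivative. The result covers fully nonlinear, hyperbolic, and incompletely parabolic systems at characteristic wave speeds, needs no symmetrizer, and describes the waves to all orders on their exact band of existence. A wave of amplitude $a$ has about $1/a$ derivatives, and in general no more. We also show that the Turing hypotheses alone do not suffice, and determine when they do: a linear part of order $m$ in $n$ unknowns produces the predicted waves for every quasilinear nonlinearity if and only if the determinant of its symbol, in the frame of the critical mode, has degree at least $nm-1$. Within any linear class of uniformly hyperbolic systems, the resolvent bound is necessary and sufficient in the same sense.
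\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the small periodic traveling waves that emerge at a Turing instability, for systems whose traveling-wave equation may be singular. Wheeler and Zumbrun \cite[Theorem 1.2]{WZ1} proved that such waves exist, are unique, and are close to those of the complex Ginzburg-Landau equation, for wave numbers in compact subsets of the predicted band. Their statement lists only spectral hypotheses of Turing type. The proof uses in addition that the coefficient of the highest derivative is invertible in the frame of the wave \cite[\S4]{WZ1}. Our aim is to determine how far this assumption can be removed.

The question arises for mechanochemical and hydrodynamic models of the form
\begin{equation}\label{model}
u_t=A(u;\mu)u_x+g(u;\mu)+(b(u;\mu)u_x)_x .
\end{equation}
A density that is transported but does not diffuse makes $b$ singular. The extension to this case is posed as an open problem in \cite{WZ1,WZ2,WZ3}. The main difficulty occurs when the wave speed is characteristic for the nondiffusing variables. The traveling-wave equation can then degenerate at points that depend on the solution, its linearization loses a derivative, and the implicit function theorem does not apply. Such speeds are not exceptional, since reflection symmetry can force them; see Example \ref{vasc}.

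We consider general systems
\begin{equation}\label{std}
u_t=F(u,\p_xu,\dots,\p_x^mu;\mu)=L(\mu)u+\cN(u,\mu),\qquad u\in\RR^n,
\end{equation}
with $F$ smooth near the origin and $F(0;\mu)=0$. The linear part $L(\mu)=\sum_{j=0}^m\cL_j(\mu)\p_x^j$ has symbol $S(k,\mu)=\sum_j\cL_j(\mu)(ik)^j$. We call \eqref{std} quasilinear if $F$ is affine in $\p_x^mu$.

Our two hypotheses are stated in Section \ref{s:prelim}. Hypothesis \ref{h:turing} is the Turing hypothesis of \cite{WZ1}: stability is lost at $\mu=0$ through a simple eigenvalue $\lambda(k,\mu)$ of $S(k,\mu)$, with $\lambda(k_*,0)=i\Omega_*$ and $k_*>0$. The critical mode has speed $d_*=-\Omega_*/k_*$. Hypothesis \ref{h:res} says that, in frames of speed near $d_*$, the inverse of the frozen-coefficient symbol is at most one order worse than it would be for an elliptic equation.

\subsection{Ginzburg-Landau approximation}

A wave $u=U(kx+\Omega t)$, with $U$ defined for $z\in\TT=\RR/2\pi\ZZ$, solves
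\begin{equation}\label{profile}
\sF(U;p):=F(U,kU',\dots,k^mU^{(m)};\mu)-\Omega U'=0,\qquad p=(k,\mu,\Omega).
\end{equation}
Let $r$ and $\ell$ be right and left eigenvectors of $S(k_*,0)$ for $i\Omega_*$, with $\ell r=1$. For $a\in\CC$ put
\[
e_a(z)=\Re(ae^{iz}r),\qquad \fa(U)=2\ell\hat U(1),
\]
so that $\fa(e_a)=a$. At $p_*=(k_*,0,\Omega_*)$, expand $\sF(U;p_*)=\sL U+\cQ(U,U)+\cC(U,U,U)+\cdots$ in symmetric multilinear forms. The Landau constant is
\begin{equation}\label{gamma}
\gamma=\fa\big(2\cQ(e_1,\Psi)+\cC(e_1,e_1,e_1)\big),\qquad \sL\Psi=-\cQ(e_1,e_1),
\end{equation}
where $\Psi$ contains only the Fourier modes $0,\pm2$.

Write $\lambda_k,\lambda_{kk},\lambda_\mu$ for derivatives of $\lambda$ at $(k_*,0)$. For $\mu=\e^2$, slow modulations $\e\Re(\psi e^{i(k_*x+\Omega_*t)}r)$ formally obey the complex Ginzburg-Landau equation \cite{Mi,WZ1}
\[
\psi_{\hat t}=-\tfrac12\lambda_{kk}\psi_{\hat x\hat x}+\lambda_\mu\psi+\gamma|\psi|^2\psi,
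\qquad \hat x=\e(x+t\,\Im\lambda_k),\quad \hat t=\e^2t .
\]
Its periodic waves $\psi=\alpha e^{i(\kappa\hat x+\omega\hat t)}$, $\alpha>0$, are given by
\begin{equation}\label{nld}
i\omega=\lambda_\mu+\tfrac12\lambda_{kk}\kappa^2+\gamma\alpha^2 .
\end{equation}
If $\Re\gamma<0$, they exist for $\kappa^2<\kappa_E^2:=-2\Re\lambda_\mu/\Re\lambda_{kk}$.

\subsection{Main results}

Hypothesis \ref{h:res} comes with a Sobolev norm $\|\cdot\|_*$. In all of our applications it is that of $H^{m+2}(\TT)$.

\begin{theorem}[Existence]\label{main}
Assume Hypotheses \ref{h:turing} and \ref{h:res}. There are $c,\rho>0$, a neighborhood $\cU$ of $(k_*,0)$, and functions $\bar U(z;a,k,\mu)$ and $\Gamma(a,k,\mu)$, defined for $-c<a<c$ and $(k,\mu)\in\cU$, with the following properties.
\begin{enumerate}
\item For each $q\ge1$, both functions are of class $C^q$ where $|a|<c/q$. Moreover $\Gamma$ is even in $a$, $\Gamma(0,k_*,0)=\gamma$, and $\|\bar U-e_a\|_*\le C|a|(|a|+|k-k_*|+|\mu|)$.
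\item If $0<a<c$ and $\Omega\in\RR$ satisfy
\begin{equation}\label{disp}
i\Omega=\lambda(k,\mu)+a^2\,\Gamma(a,k,\mu),
\end{equation}
then $\bar U$ solves \eqref{profile}. Every solution with $(k,\mu)\in\cU$ and
\begin{equation}\label{small}
0<\|U\|_*\le\rho,\qquad|\Omega-\Omega_*|\le\rho
\end{equation}
is a translate of one of these.
\item If $\Re\gamma\ne0$ and $(k,\mu)\in\cU$, a solution $(U,\Omega)$ satisfying \eqref{small} exists if and only if $\Re\gamma\,\Re\lambda(k,\mu)<0$. It is unique up to translation.
\end{enumerate}
\end{theorem}

Since $\Re\lambda_\mu\ne0$, equation \eqref{disp} can be solved for $(\mu,\Omega)$ in terms of $(a,k)$. Thus there is a two-parameter family of waves even if $\Re\gamma=0$.

\begin{corollary}[Expansion]\label{expansion}
Assume also that $\Re\gamma<0$, and let $(k,\mu)=(k_*+\e\kappa,\e^2)\in\cU$ with $\e>0$ small. The wave exists exactly for $\kappa_-(\e)<\kappa<\kappa_+(\e)$, where $\kappa_\pm$ are smooth and $\kappa_\pm(0)=\pm\kappa_E$. Put $\alpha_\e=\e^{-1}(-\Re\lambda(k,\mu)/\Re\gamma)^{1/2}$. For every $N\ge2$ and $s\ge0$, as $\e\to0$ and uniformly on this whole band,
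\begin{equation}\label{series}
\begin{aligned}
\bar U&=\e\alpha_\e\Big(e_1+\sum_{j=1}^{N-1}\e^jU_j(z;\alpha_\e,\kappa)+O_{C^s}(\e^N)\Big),\\
\Omega&=\Omega_*+\e\kappa\,\Im\lambda_k+\sum_{j=2}^{N}\e^j\omega_j(\alpha_\e,\kappa)+O(\e^{N+1}).
\end{aligned}
\end{equation}
Here $U_j$ and $\omega_j$ are polynomial in $(\alpha_\e,\kappa)$, and $\omega_2=\Im(\lambda_\mu+\frac12\lambda_{kk}\kappa^2+\gamma\alpha_\e^2)$. For $|\kappa|<\kappa_E$ we have $\alpha_\e=\alpha+O(\e)$, and the formal expansion in powers of $\e$ based on \eqref{nld} is valid to all orders.
\end{corollary}

For \eqref{model}, Hypothesis \ref{h:res} follows from linear well-posedness and high-frequency stability of nearby constant states.

\begin{corollary}[Incomplete parabolicity]\label{incomplete}
In \eqref{model}, let $b\equiv0$, or let $b=\left(\begin{smallmatrix}0&0\\ b_1&b_2\end{smallmatrix}\right)$ with $b_2$ invertible. Put $S_u(\xi)=g_u+i\xi A-\xi^2b$. Suppose there are $C,\theta>0$ such that, for small $(u,\mu)$ and large $|\xi|$,
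\begin{equation}\label{damp}
|e^{tS_u(\xi)}|\le Ce^{Ct}\quad(t\ge0),\qquad \Re\operatorname{spec}S_u(\xi)\le-\theta .
\end{equation}
Then, under Hypothesis \ref{h:turing}, Theorem \ref{main} and Corollary \ref{expansion} apply, whether or not $d_*$ is characteristic.
\end{corollary}

Neither a symmetrizer nor constant multiplicity of characteristics is assumed. Conservation laws can be included as well; see Remark \ref{r:cons}.

We turn to the converse. Call a system \eqref{std} \emph{obstructed} if it satisfies Hypothesis \ref{h:turing} with $\Re\gamma<0$, and yet the wave predicted at the center $\kappa=0$ of the band is missing. Precisely, there are $c>0$ and $\e_j\downarrow0$ such that, for $k=k_*$, $\mu=\e_j^2$ and any $\Omega\in\RR$, equation \eqref{profile} has no solution with $\|U-\e_j\alpha e_1\|_{H^m}\le c\e_j$.

Say that \eqref{std} has \emph{orders} $m_1,\dots,m_n\ge1$ if $F_j$ involves only derivatives of order at most $m_j$. The \emph{defect} of the linear part is
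\begin{equation}\label{defect}
\delta=m_1+\dots+m_n-\deg_k\det\big(S(k,0)+id_*k\big)\ge0 .
\end{equation}
The differential systems treated in \cite{WZ1} have all $m_j=m$ and $\delta=0$.

\begin{theorem}[Dichotomy]\label{dichotomy}
Fix orders $m_j\ge1$, each equal to $m$ or $m-1$, and a linear part $L(\mu)$ of these orders satisfying Hypothesis \ref{h:turing}.
\begin{enumerate}
\item If $\delta\le1$, every system \eqref{std} of these orders with linear part $L(\mu)$ satisfies Hypothesis \ref{h:res}.
\item If $\delta\ge2$, some quasilinear system of these orders with linear part $L(\mu)$ is obstructed.
\end{enumerate}
\end{theorem}

When $\delta\ge2$, some structure must therefore be imposed on the nonlinearity. For linear classes of hyperbolic systems, Hypothesis \ref{h:res} is exactly what is needed.

\begin{theorem}[Hyperbolic systems]\label{hyperbolic}
Let $\cM$ be a linear space of real $n\times n$ matrices with $I\in\cM$ and $\sup_{A\in\cM}|e^{iA}|<\infty$. Let $L(\mu)=\cL_1(\mu)\p_x+\cL_0(\mu)$ satisfy Hypothesis \ref{h:turing}, with $\cL_1(\mu)\in\cM$. Put $A_*=\cL_1(0)+d_*I$ and $B=\cL_0(0)$. Consider all systems $u_t=A(u;\mu)u_x+g(u;\mu)$ with linear part $L(\mu)$ and $A(u;\mu)\in\cM$. If
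\begin{equation}\label{RM}
|(i\xi A+B)^{-1}|\le C\quad\text{for all $A\in\cM$ near $A_*$ and all large $|\xi|$,}
\end{equation}
then all of them satisfy Hypothesis \ref{h:res}. Otherwise one of them is obstructed. If $\cM$ is the space of symmetric matrices, \eqref{RM} holds if and only if $\langle Bv,v\rangle\ne0$ for every nonzero real $v\in\ker A_*$.
\end{theorem}

Finally, polynomial examples show that the regularity and the allowed loss of derivatives are sharp.

\begin{proposition}\label{examples}
For $\zeta,v\in\CC\simeq\RR^2$, consider
\begin{equation}\label{ex}
\zeta_t=(\p_x-i)^2\zeta+\mu\zeta-|\zeta|^2\zeta,\qquad v_t=-v+\zeta^2+\cT .
\end{equation}
In each of the following cases Hypothesis \ref{h:turing} holds, with $\gamma=-1$.
\begin{enumerate}
\item[(a)] If $\cT=(v\,\Re\zeta)_x$, Corollary \ref{incomplete} applies, and the wave of amplitude $a$ is not in $H^{2/(ak)}$.
\item[(b)] If $\cT=iv_{xx}\Re\zeta$, Hypothesis \ref{h:res} holds with $C|\xi|^2$ in place of $C|\xi|$.
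\item[(c)] If $\cT=i(v_x\Re\zeta)_x$, the system has the form \eqref{model} and satisfies \eqref{damp}, but $b$ changes rank.
\end{enumerate}
In cases (b) and (c), equation \eqref{profile} has no nonzero solution with $\|U\|_{H^4}+|p-p_*|$ small.
\end{proposition}

\subsection{Discussion and open problems}

The reduction to one complex equation, with the frequency as a free parameter, follows \cite{WZ1}; see \cite{Mi} for an approach by spatial dynamics. The extension to conservation laws in \cite{WZ3} again assumes an elliptic symbol. Corollary \ref{expansion} answers, for periodic waves, the question on higher-order expansions in \cite[\S1.3]{WZ1}. For elliptic equations that corollary is a routine consequence of the implicit function theorem. What is new here is the treatment of singular equations, together with the converse results. The different problem of finite-time validity of the Ginzburg-Landau equation has recently been treated for quasilinear parabolic systems by Belin and Schneider \cite{BS1,BS2}.

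Periodic problems that lose derivatives have classically been solved under positivity assumptions, by Moser \cite{Mo}, Kohn and Nirenberg \cite{KN}, Rabinowitz \cite{Ra}, and Kato \cite{Ka}. The use of a regularized equation, and the fact that the number of derivatives is limited by the ratio of the damping to the gradient of the leading coefficient, go back to these works. M\'etivier, Texier and Zumbrun \cite{MTZ} constructed small relaxation shocks at characteristic speeds for symmetric dissipative systems. For bifurcation without parabolic smoothing, see also \cite{Re,PYZ,KaN}. We replace energy estimates by freezing coefficients in each dyadic frequency block. The underlying observation is that the inverse symbol is of type $(1,1)$, the class for which such dyadic arguments were used by Meyer \cite{Me}. No pseudodifferential calculus is needed below.

Our necessity results concern classes of systems. We do not claim that Hypothesis \ref{h:res} is necessary for each individual system. We also do not treat the nonlocal equations allowed in \cite{WZ1}. It remains open whether the stability theory of \cite{WZ2} extends to the waves constructed here.

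\section{Preliminaries}\label{s:prelim}

Call a matrix \emph{stable} if all its eigenvalues have negative real part.

\begin{hypothesis}\label{h:turing}
The symbol $S$ satisfies the following conditions.
\begin{enumerate}
\item[(H1)] $S(k,\mu)$ is stable for $\mu<0$ and $k\in\RR$.
\item[(H2)] For some $k_*>0$, $S(k_*,0)$ has a simple eigenvalue $i\Omega_*\in i\RR$, and its other eigenvalues have negative real part.
\item[(H3)] $S(k,0)$ is stable for $k\ne\pm k_*$.
\item[(H4)] The continuation $\lambda(k,\mu)$ of $i\Omega_*$ has $\Re\lambda_\mu>0$, $\Re\lambda_k=0$ and $\Re\lambda_{kk}<0$.
\end{enumerate}
\end{hypothesis}

For a jet $J=(J_0,\dots,J_m)\in(\RR^n)^{m+1}$ and a speed $d$, the frozen-coefficient symbol is
\[
P(\xi;J,\mu,d)=\sum_{s=0}^m\p_{J_s}F(J;\mu)(i\xi)^s+id\xi .
\]
Following Douglis and Nirenberg \cite{DN}, call $\sigma,\tau\in\ZZ^n$ \emph{weights} for \eqref{std} if $0\le\sigma_j<\tau_j$ for all $j$, and $F_j$ depends on $\p_x^su_l$ only for $s\le\tau_l-\sigma_j$. A system of orders $m_j$ has the weights $\tau_l=m$, $\sigma_j=m-m_j$. For a scalar $w$ write $w^\tau=\diag(w^{\tau_l})$. Set $\|U\|_*=\sum_l\|U_l\|_{H^{\tau_l+2}}$.

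\begin{hypothesis}\label{h:res}
There are weights $\sigma,\tau$ and constants $C,R$ such that, for $|\xi|\ge R$ and $(J,\mu,d)$ near $(0,0,d_*)$, the matrix $P$ is invertible and
\begin{equation}\label{res}
\big|\,|\xi|^\tau P(\xi;J,\mu,d)^{-1}|\xi|^{-\sigma}\big|\le C|\xi| .
\end{equation}
\end{hypothesis}

Ellipticity would be the same bound with $C$ in place of $C|\xi|$. The next proposition proves Theorem \ref{dichotomy}(1) and reduces Corollary \ref{incomplete} to Theorem \ref{main}.

\begin{proposition}\label{criteria}
Hypothesis \ref{h:res} holds if $\delta\le1$. It also holds under the assumptions of Corollary \ref{incomplete}.
\end{proposition}

\begin{proof}
Suppose $\delta\le1$, and put $w=1/(i\xi)$. The matrix $\diag(w^{m_j})P$ is a polynomial in $w$ with real coefficients, continuous in $(J,\mu,d)$. Write its determinant as $c_0+c_1w+O(w^2)$. At $(0,0,d_*)$ this vanishes to order $\delta$, so $c_0$ or $c_1$ is bounded away from zero nearby. Since $c_0$ is real and $c_1w$ is imaginary, the determinant has modulus at least $|w|/C$ for small $w$. Cramer's rule gives $|P^{-1}\diag(|\xi|^{m_j})|\le C|\xi|$, which is \eqref{res}.

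Now consider \eqref{model}. Its two blocks of equations have orders $1$ and $2$, the second being absent if $b\equiv0$. So \eqref{res} says that $P^{-1}\diag(I,|\xi|I)$ is bounded. Let $M=S_u(\xi)+id\xi$. By the first part of \eqref{damp} and the Laplace transform, $T=(M-\lambda_0)^{-1}$ is uniformly bounded for a fixed large $\lambda_0>0$. By the second part, the eigenvalues of the bounded matrix $MT=I+\lambda_0T$ have modulus at least $\theta/(\theta+\lambda_0)$. Cramer's rule bounds $(MT)^{-1}$, and hence $M^{-1}$. Since $M_{22}^{-1}=O(|\xi|^{-2})$ and $M_{12}=O(|\xi|)$,
\[
M^{-1}\begin{pmatrix}0\\y\end{pmatrix}
=\begin{pmatrix}0\\M_{22}^{-1}y\end{pmatrix}-M^{-1}\begin{pmatrix}M_{12}M_{22}^{-1}y\\0\end{pmatrix}=O(|y|/|\xi|).
\]
Thus $M^{-1}\diag(I,|\xi|I)$ is bounded. Finally, $P-M$ is $O(|J|)$ in the first block row and $O(|J||\xi|)$ in the second. Hence $M^{-1}(P-M)=O(|J|)$, and the bound passes to $P$.
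\end{proof}

\begin{example}\label{vasc}
A one-dimensional version of the hydrodynamic vasculogenesis model discussed in \cite{WZ1}, with viscosity and logistic growth, is
\begin{gather*}
\varrho_t+(\varrho v)_x=\varrho(1-\varrho),\qquad c_t=c_{xx}-c+\varrho,\\
(\varrho v)_t+(\varrho v^2+\varrho)_x=v_{xx}+(8+\mu)\varrho c_x-2\varrho v .
\end{gather*}
At $(\varrho,v,c)=(1,0,1)$,
\[
\det(\lambda-S)=(\lambda+1+k^2)\big[(\lambda+1)(\lambda+2+k^2)+k^2\big]-(8+\mu)k^2 .
\]
This is a stable cubic whose constant term has been lowered to $2(1-k^2)^2-\mu k^2$. By the Routh-Hurwitz criterion, it is stable exactly when that term is positive, and Hypothesis \ref{h:turing} follows with $k_*=1$ and $\Omega_*=0$. The speed $d_*=0$, dictated by reflection symmetry, is characteristic for the continuity equation. The orders are $1,2,2$ and $\deg_k\det S=4$. So $\delta=1$, and Theorem \ref{main} applies.
\end{example}

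\section{Lyapunov-Schmidt reduction}\label{s:LS}

In this section we assume Hypotheses \ref{h:turing} and \ref{h:res}. We write $\|\cdot\|_s$ for the $H^s(\TT)$ norm and $\|\cdot\|$ for the $L^2$ norm. Put $\Pi U=e_{\fa(U)}$. We first solve the augmented equation
\begin{equation}\label{aug}
\sF(U;p)+\Pi U=e_a,\qquad a\in\CC .
\end{equation}
Its linearization $\sL+\Pi$ at $(0,p_*)$ acts on the Fourier mode $\eta\ne\pm1$ by $S(\eta k_*,0)-i\eta\Omega_*$, and on the mode $1$ by $S(k_*,0)-i\Omega_*+r\ell$. By (H2) and (H3), it is invertible on each mode.

\subsection{Preliminary estimates}

We begin by making \eqref{aug} quasilinear and of first order. Let $\Lambda=1+\p_z$, an isomorphism from $H^{s+1}$ to $H^s$, and put
\[
V=\Lambda^\tau U,\qquad \cJ V=(\p_z^sU_l)_{1\le l\le n,\ 0\le s\le\tau_l}.
\]
The multiplier $\cJ$ is bounded on every $H^s$, and $\|V\|_2$ is equivalent to $\|U\|_*$. Apply $\Lambda^{\sigma_j+1}$ to the $j$th equation of \eqref{aug}. By the definition of weights, the result involves only $\cJ V$ and the derivatives $\p_z^{\tau_l+1}U_l$, and it is affine in the latter. So \eqref{aug} is equivalent to
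\begin{equation}\label{first}
A(\cJ V;p)V'+G(\cJ V;p)+\cK V=f_a .
\end{equation}
Here $A$ and $G$ are smooth, $G(0;p)=0$, $\cK=\Lambda^{\sigma+1}\Pi\Lambda^{-\tau}$, and $f_a=\Lambda^{\sigma+1}e_a$. The entry $A_{jl}$ is the derivative of $\sF_j$ with respect to $\p_z^{\tau_l-\sigma_j}U_l$, and is zero if $\tau_l<\sigma_j$.

Write the linearization of \eqref{first} at $(0,p_*)$ as $A_*\p_z+\cB$, where $A_*=A(0;p_*)$. Its symbol $i\eta A_*+\cB(\eta)$ is invertible for every $\eta\in\ZZ$.

\begin{lemma}\label{pencil}
There is a constant matrix $B$ with $\cB(\eta)=B+O(1/|\eta|)$. If $\cA$ is the set of values of $A$ on a small enough neighborhood of $(0,p_*)$, then, after increasing $R$,
\[
|(i\xi A_0+B)^{-1}|\le C\qquad(A_0\in\cA,\ |\xi|\ge R).
\]
\end{lemma}

\begin{proof}
Freeze the value of $\cJ V$, and let $J_s=k^s\p_z^sU$. The matrix
\[
(1+i\xi)^{\sigma+1}P(k\xi;J,\mu,-\Omega/k)(1+i\xi)^{-\tau}
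\]
equals $i\xi A(\cJ V;p)+\tilde B(\cJ V;p)+O(1/|\xi|)$, uniformly, with $\tilde B$ continuous. By \eqref{res}, its inverse is bounded. At $(0,p_*)$ and integers $\xi=\eta\ne\pm1$, it equals $i\eta A_*+\cB(\eta)$. Take $B=\tilde B(0;p_*)$ and use a Neumann series.
\end{proof}

We regularize $\p_z$ in a way that preserves this bound. Fix a smooth, odd, nondecreasing function $\phi$, constant on $[2,\infty)$, with $|\phi(\xi)|\le|\xi|$ and with $\phi(\xi)=\xi$ on $[-1,1]$. Put $\phi_h(\xi)=\phi(h\xi)/h$ for $h>0$, and $\phi_0(\xi)=\xi$. Let $D_h$ have symbol $i\phi_h(\eta)$. Then $D_0=\p_z$, $\|D_hY\|_s\le\|Y'\|_s$, and $D_h$ is bounded on $H^s$ when $h>0$.

\begin{proposition}\label{linear}
There are $\rho_0,h_0,C>0$ with the following property. If $A:\TT\to\cA$ satisfies $\|A-A_*\|_2\le\rho_0$, and $0\le h\le h_0$, then
\begin{equation}\label{key}
\|Y\|\le C\|AD_hY+\cB Y\|
\end{equation}
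for all $Y\in H^1$, and for all $Y\in L^2$ if $h>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: one dyadic block.} Let $T=A(z)D_h+B$, $h\le1/R$ and $N\ge4R$. We claim that
\begin{equation}\label{block}
\|Y\|\le C\|TY\|\qquad\text{if }\operatorname{supp}\hat Y\subset\{N/2\le|\eta|\le2N\}.
\end{equation}
For $A_0\in\cA$, the resolvent $\cR(\xi)=(i\xi A_0+B)^{-1}$ satisfies $\xi\cR'=-\cR+\cR B\cR$. Hence each $(\xi\p_\xi)^j\cR$ is bounded for $|\xi|\ge R$, uniformly in $A_0$. The same holds for $\cR\circ\phi_h$, uniformly in $h$. Indeed, $|\phi_h(\xi)|\ge R$ for $|\xi|\ge R$, and each $(\xi\p_\xi)^j(\xi\phi'/\phi)$ is bounded.

Take $\tilde\chi\in C_c^\infty(\{1/4<|\xi|<4\})$ equal to $1$ for $1/2\le|\xi|\le2$. Let $K_{A_0}$ be the inverse Fourier transform on $\RR$ of $\tilde\chi(\xi/N)\cR(\phi_h(\xi))$. Then $|K_{A_0}(y)|\le CN(1+N|y|)^{-3}$, and
\[
Y(z)=\int_\RR K_{A_0}(y)\,\big((A_0D_h+B)Y\big)(z-y)\,dy .
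\]
For each $z$, use this identity with $A_0=A(z)$. This gives
\[
|Y(z)|\le C\int_\RR\frac{N}{(1+N|y|)^3}\Big(|TY(z-y)|+\|A'\|_{L^\infty}|y|\,|D_hY(z-y)|\Big)dy .
\]
Take $L^2$ norms and use $\|D_hY\|\le2N\|Y\|$. We obtain $\|Y\|\le C\|TY\|+C\rho_0\|Y\|$, which proves \eqref{block} for small $\rho_0$.

\emph{Step 2: high frequencies.} Choose a real even $\chi\in C_c^\infty(\{1/2<|\xi|<2\})$ such that the functions $\chi_N=\chi(\cdot/N)$, $N\in2^\ZZ$, satisfy $\sum_N\chi_N^2=1$ away from $0$. Let $\Delta_N$ have symbol $\chi_N$. For all real $\xi$ and $j$,
\[
|\xi|\Big(\sum_N|\chi_N(\xi)-\chi_N(\xi+j)|^2\Big)^{1/2}\le C|j| .
\]
This is clear if $|j|\ge|\xi|/2$. Otherwise it follows from $(\sum_N|\chi_N'(\xi)|^2)^{1/2}\le C/|\xi|$. Expanding $A$ in its Fourier series and using Minkowski's inequality, we deduce
\[
\Big(\sum_N\|[A,\Delta_N]D_hY\|^2\Big)^{1/2}\le C\sum_{j\in\ZZ}|j||\hat A(j)|\,\|Y\|\le C\rho_0\|Y\| .
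\]
Put $f=AD_hY+\cB Y$. Then
\[
T\Delta_NY=\Delta_Nf+[A,\Delta_N]D_hY+(B-\cB)\Delta_NY .
\]
Apply \eqref{block} and sum the squares over $N\ge N_0$, where $N_0\ge4R$ is dyadic. With $C$ independent of $N_0$, we get
\[
\Big(\sum_{|\eta|\ge N_0}|\hat Y(\eta)|^2\Big)^{1/2}\le C\|f\|+C(\rho_0+N_0^{-1})\|Y\| .
\]

\emph{Step 3: low frequencies.} Set $h_0=1/N_0$. For $|\eta|<N_0$ we have $\phi_h(\eta)=\eta$, so
\[
(i\eta A_*+\cB(\eta))\hat Y(\eta)=\hat f(\eta)-\big((A-A_*)D_hY\big)^\wedge(\eta).
\]
Moving $D_h$ onto $(A-A_*)e^{-i\eta z}$ bounds the last term by $C(N_0)\rho_0\|Y\|$. The finitely many matrices on the left are invertible. Combining this with Step 2, and choosing first $N_0$ large and then $\rho_0$ small, we obtain \eqref{key}.
\end{proof}

\subsection{The reduction procedure}

\begin{proposition}\label{solve}
There are $c,\rho_1>0$ such that, for $a\in\CC$ with $|a|<c$ and for $|p-p_*|<\rho_1$, equation \eqref{first} has exactly one solution with $\|V\|_2\le\rho_1$. It satisfies $\|V\|_2\le C|a|$ and
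\begin{equation}\label{equiv}
V(z+\theta;a,p)=V(z;ae^{i\theta},p).
\end{equation}
For each $q\ge1$, it is of class $C^q$ in $(z,a,p)$ where $|a|<c/q$.
\end{proposition}

\begin{proof}
Let $\cG_h(V)$ be the left side of \eqref{first} with $V'$ replaced by $D_hV$. Throughout, $\|V\|_2\le\rho_1$, $|p-p_*|<\rho_1$ and $0\le h\le h_0$. Constants are independent of $h$ unless marked otherwise.

\emph{Step 1: uniqueness.} The derivative of $\cG_h$ has the form
\[
\cG_h'(V)Y=A(\cJ V;p)D_hY+\cB Y+E\,\cJ Y,
\]
where $E$ is a smooth function of $(\cJ V,D_hV,p)$ that vanishes at $(0,0,p_*)$. Thus $\|E\|_{L^\infty}\le C\rho_1$. The difference $\cG_h(V_1)-\cG_h(V_2)$ has the same form, with $Y=V_1-V_2$, leading coefficient $A(\cJ V_1;p)$, and another $E$ of the same size. For small $\rho_1$, Proposition \ref{linear} gives
\begin{equation}\label{two}
\|Y\|\le C\|\cG_h'(V)Y\|,\qquad\|V_1-V_2\|\le C\|\cG_h(V_1)-\cG_h(V_2)\| .
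\end{equation}
So $\cG_h(V)=f_a$ has at most one solution in the ball, and translation invariance gives \eqref{equiv}.

\emph{Step 2: existence for $h>0$.} For $h>0$, the map $\cG_h$ is smooth from the ball in $H^2$ into $H^2$, and it depends smoothly on $p$. Any solution satisfies $\|V\|\le C|a|$, by \eqref{two}. Differentiating the equation twice gives
\[
\cG_h'(V)V''=f_a''-\cG_h''(V)[V',V'].
\]
The last term is at most $C\|V\|_2^2$ in $L^2$, because $\cJ V'$ and $D_hV$ are bounded in $L^\infty$, and $D_hV'$ in $L^2$, by $C\|V\|_2$. Hence, for small $\rho_1$,
\begin{equation}\label{apriori}
\|V\|_2\le C|a| .
\end{equation}

For $s=1,2$, we have $\|[\p_z^s,\cG_h'(V)]Y\|\le C_h\|Y\|_{s-1}$. With \eqref{two}, this gives $\|Y\|_2\le C_h\|\cG_h'(V)Y\|_2$, uniformly on the ball. The operator $\cG_h'(0)$ is a Fourier multiplier, so this bound makes it invertible on $H^2$. By the method of continuity along $tV$, $0\le t\le1$, the operator $\cG_h'(V)$ is invertible too.

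Choose $c_1$ so that \eqref{apriori} gives $\|V\|_2\le\rho_1/2$ for $|a|<c_1$. For fixed $p$, consider the set of $a$ in this disc for which a solution exists. It contains $0$. It is open by the inverse function theorem. It is closed because $H^2$ embeds compactly in $H^1$. Thus there is a solution $V_h$ on the whole disc, smooth in $(a,p)$ with values in $H^2$. Since $V_h(z;a,p)=V_h(0;ae^{iz},p)$, it is smooth in $z$ as well.

\emph{Step 3: derivatives in $z$.} Write $V=V_h$ and $A'=\p_z[A(\cJ V;p)]$. By \eqref{apriori}, $\|A'\|_{L^\infty}\le C|a|$. After decreasing $c_1$, independently of $q$, the first bound in \eqref{two} implies
\begin{equation}\label{absorb}
\|\p_z^sY\|\le C\big\|\cG_h'(V)\p_z^sY+sA'D_h\p_z^{s-1}Y\big\|\qquad(1\le s\le q,\ |a|<c_1/q).
\end{equation}
Fix $q\ge4$ and $|a|<c_1/q$. We show by induction that $\|V\|_s\le C_q$ for $2\le s\le q$. For $s\ge3$, differentiating $s$ times gives
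\[
\cG_h'(V)\p_z^sV+sA'D_h\p_z^{s-1}V=\p_z^sf_a+R_s .
\]
Each term of $R_s$ is a bounded coefficient times a product of derivatives of $\cJ V$ and $V$. Counting $D_h$ as one derivative, these have orders at most $s-1$, with sum at most $s+1$. So at most two factors have order $s-1$, and the others are bounded in $L^\infty$ by the induction hypothesis. The inequality $\|Y\|_{L^\infty}\le C\|Y\|^{1/2}\|Y\|_1^{1/2}$ then gives $\|R_s\|\le C_q(1+\|V\|_s^{1/2})$. By \eqref{absorb}, $\|V\|_s\le C_q$.

\emph{Step 4: derivatives in the parameters.} By Step 3, $A(\cJ V;p)$ and $E$ are bounded in $C^{q-2}$. For $1\le s\le q-2$, the expression inside the norm on the right of \eqref{absorb} therefore differs from $\p_z^s(\cG_h'(V)Y)$ by at most $C_q\|Y\|_{s-1}$ in $L^2$. By induction,
\begin{equation}\label{high}
\|Y\|_s\le C_q\|\cG_h'(V)Y\|_s\qquad(0\le s\le q-2).
\end{equation}
Let $\p^\beta$ be a derivative in $(\Re a,\Im a,p)$. Then $\cG_h'(V)\p^\beta V-\p^\beta f_a$ is a sum of products of smooth functions of $(\cJ V,p)$ with factors $\cJ\p^{\beta'}V$ and $D_h\p^{\beta'}V$, where $|\beta'|<|\beta|$. Since $H^s$ is an algebra for $s\ge1$, induction on $|\beta|$ and \eqref{high} give
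\[
\|\p^\beta V\|_{q-1-|\beta|}\le C_q\qquad(|\beta|\le q-2).
\]
Thus $V_h$ is bounded in $C^{q-2}$ in all its variables, uniformly in $h$, where $|a|<c_1/q$.

\emph{Step 5: the limit.} As $h\to0$, every $H^1$ limit point of $V_h$ solves \eqref{first} and satisfies \eqref{apriori}. By Step 1, the whole family converges. By the Arzel\`a-Ascoli theorem, the limit is of class $C^{q-3}$ where $|a|<c_1/q$. Take $c=c_1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U(a,p)=\Lambda^{-\tau}V(a,p)$ and $\Phi(a,p)=a-\fa(U(a,p))$. By \eqref{aug},
\begin{equation}\label{Phi}
\sF(U(a,p);p)=e_{\Phi(a,p)} .
\end{equation}
So $U(a,p)$ solves \eqref{profile} exactly when $\Phi=0$. Conversely, a small solution $U$ of \eqref{profile} solves \eqref{aug} with $a=\fa(U)$, and hence equals $U(a,p)$. If $U\ne0$, then $a\ne0$, and a translation makes $a>0$. From now on $a$ is real. By \eqref{equiv}, $\Phi$ is odd in $a$.

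Put $M=S(k,\mu)-i\Omega$. Differentiating \eqref{aug} at $a=0$ and taking the first Fourier coefficient gives
\[
\p_a\Phi(0,p)=1-\ell(M+r\ell)^{-1}r=\frac{\det M}{\det(M+r\ell)}=\Theta(p)\big(\lambda(k,\mu)-i\Omega\big),
\]
where $\Theta$ is smooth and $\Theta(p_*)=1$. At $p=p_*$, Taylor expansion of \eqref{aug} gives $U=ae_1+a^2\Psi+O(a^3)$. Since $\fa\circ\sL=0$, applying $\fa$ to \eqref{Phi} and using \eqref{gamma} yields $\Phi(a,p_*)=\gamma a^3+O(a^4)$. By Taylor's formula,
\[
\Phi(a,p)=a\,\Theta(p)\big(\lambda(k,\mu)-i\Omega+a^2\tilde\Gamma(a,p)\big),
\]
where $\tilde\Gamma$ is even in $a$, $\tilde\Gamma(0,p_*)=\gamma$, and $\tilde\Gamma$ is of class $C^{q-3}$ wherever $U$ is of class $C^q$.

By the implicit function theorem, the imaginary part of the last factor vanishes for a unique $\Omega=\bar\Omega(a,k,\mu)$ near $\Omega_*$, and $\bar\Omega$ is even in $a$. Define $\bar U$ and $\Gamma$ by substituting $\bar\Omega$ into $U$ and $\tilde\Gamma$. After decreasing $c$, this proves (1) and (2).

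If $\Re\gamma\ne0$, decrease $c$, $\rho$ and $\cU$ so that $\p_a(a^2\Re\Gamma)=a(2\Re\Gamma+a\p_a\Re\Gamma)$ is comparable to $a\Re\gamma$. Then $\Re\lambda+a^2\Re\Gamma=0$ has at most one root in $(0,c)$. For small $\cU$, it has one exactly when $\Re\gamma\,\Re\lambda<0$. This root tends to $0$ as $(k,\mu)\to(k_*,0)$, so the wave satisfies \eqref{small} once $\cU$ is small enough. This proves (3).
\end{proof}

\begin{remark}\label{r:cons}
Suppose that $\Pi_0F$ is a total $x$-derivative for a constant projection $\Pi_0$ of $\RR^n$, and that $\cL_0(0)+\Pi_0$ is invertible. Require (H1) and (H3) only for $k\ne0$. Then Theorem \ref{main} and its corollaries hold for waves with $\Pi_0\hat U(0)=0$, with $\Psi$ in \eqref{gamma} normalized in the same way. To see this, add $\Pi_0\hat U(0)$ to the left side of \eqref{aug}. This restores invertibility on the mode $0$. Applying $\Pi_0$ to the mean of the new equation shows that the added term vanishes on solutions. The rest of the proof is unchanged.
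\end{remark}

\begin{remark}
Suppose that \eqref{std} is invariant under $u(x)\mapsto Mu(-x)$, where $M^2=I$, and that $\Re\gamma\ne0$. Then $S(k_*,0)$ is similar to its conjugate, so $\Omega_*=0$. The reflected wave has frequency $-\Omega$. By uniqueness, $\Omega=0$ and a translate of the wave is symmetric.
\end{remark}

\subsection{Expansion to all orders}

\begin{proof}[Proof of Corollary \ref{expansion}]
The function $\e^{-2}\Re\lambda(k_*+\e\kappa,\e^2)$ is smooth and equals $\Re\lambda_\mu+\frac12\kappa^2\Re\lambda_{kk}$ at $\e=0$. Its simple roots $\pm\kappa_E$ continue to smooth roots $\kappa_\pm(\e)$. Since $\Re\lambda$ is strictly concave in $k$ near $(k_*,0)$, it is positive exactly between them.

The real part of \eqref{disp} reads $a(\Re\Gamma/\Re\gamma)^{1/2}=\vartheta$, where $\vartheta=\e\alpha_\e$. Regard $\vartheta,k,\mu$ as independent, and solve for $a$. For every $q$, this makes $\bar U/\vartheta$ and $\bar\Omega$ functions of class $C^q$ near $(\vartheta,k,\mu)=(0,k_*,0)$. Taylor's formula at $(\vartheta,k-k_*,\mu)=(\e\alpha_\e,\e\kappa,\e^2)$ gives \eqref{series}. It is uniform because $\alpha_\e$ and $\kappa$ are bounded on the band. The value of $\omega_2$ follows from \eqref{disp}.

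For $|\kappa|<\kappa_E$, the quantity $\alpha_\e$ is smooth in $\e$, with $\alpha_0=\alpha$. So the wave has an asymptotic series in $\e$. Consider any formal series solution with $U=\e\alpha e_1+\cdots$ and $\Omega=\Omega_*+\cdots$, translated so that $a=\fa(U)$ is real. It solves \eqref{aug} formally. Since $\sL+\Pi$ is injective, $U$ is obtained by substituting the series $(a,p)$ into the Taylor series of $U(a,p)$. Hence $\Phi=0$ formally, and the two implicit function steps above determine $\Omega$ and $a$ order by order. The formal solution is therefore the asymptotic series of the wave.
\end{proof}

\section{Obstructions to existence}\label{s:obs}

Fix a linear part satisfying Hypothesis \ref{h:turing}. Replacing $x$ by $k_*(x-d_*t)$, we may assume that $k_*=1$ and $\Omega_*=d_*=0$. This preserves the orders, the defect, the space $\cM$ and condition \eqref{RM}.

Put $P_\mu(s)=\sum_j\cL_j(\mu)s^j$. The critical eigenvalue of $P_0(s)$ is analytic near $s=i$. By (H4), it vanishes there to order $\nu\in\{1,2\}$. Let $r(s)$ be an analytic eigenvector with $r(i)=r$. Let $\Sigma$ be the real span of the real and imaginary parts of
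\[
\p_s^j\big(e^{sz}r(s)\big)\big|_{s=i},\qquad0\le j<\nu .
\]
This is a translation-invariant space of solutions of $P_0(\p_z)u=0$.

\subsection{Resonant deformations}

A \emph{resonant deformation} is a family $Q_\mu(s)$ of real matrix polynomials of degree at most $m$, smooth for $\mu$ near $0$, such that
\[
Q_0=P_0,\qquad Q_\mu(\p_z)\Sigma=0,\qquad\det Q_{\mu_j}(ij)=0
\]
for all large integers $j$ and some strictly decreasing sequence $\mu_j\to0$. We build a nonlinearity that turns $P_\mu$ into $Q_\mu$ on the expected wave, and then force the resonant harmonic.

\begin{proposition}\label{obstruct}
Let $Q_\mu$ be a resonant deformation, and put $N_\mu=(Q_\mu-P_\mu)/\mu$. There is an obstructed system of the form
\begin{equation}\label{bad}
u_t=P_\mu(\p_x)u+|Z|^2N_\mu(\p_x)u+f(Z,\mu),
\end{equation}
where $f=O(|Z|^2)$ is smooth, and $Z$ is a smooth complex function of $\mu$ and $(u,\dots,\p_x^{m-1}u)$ that vanishes at the zero jet.
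\end{proposition}

\begin{proof}
\emph{Step 1: an amplitude functional.} The condition on $\Sigma$ means that $Q_\mu(s)r(s)=O((s-i)^\nu)$. Multiply on the left by a left eigenvector for the critical eigenvalue of $Q_\mu(s)$, chosen analytic in $s$ and smooth in $\mu$. We find that this eigenvalue vanishes at $s=i$ to order at least $\nu$. By continuity in $\mu$, the order is exactly $\nu$.

Let $\ell_\mu(s)$ be the Taylor polynomial of degree $\nu-1$ of the left eigenvector at $s=i$. Then $\ell_\mu Q_\mu=O((s-i)^\nu)$, and $\ell_\mu(s)Q_\mu(s)r(s)$ vanishes to order exactly $\nu$. After rescaling $\ell_\mu$, we have
\begin{equation}\label{factor}
\ell_\mu(s)Q_\mu(s)=(s-i)^\nu q_\mu(s),\qquad\deg q_\mu\le m-1,\qquad q_\mu(i)r=2,
\end{equation}
and $\ell_0(i)$ is a nonzero multiple of $\ell$. Since $Q_\mu(-i)\bar r=0$, also $q_\mu(-i)\bar r=0$. Thus $q_\mu(\p_z)e_a=ae^{iz}$.

\emph{Step 2: the nonlinearity.} For each large $j$, choose $v_j\in\CC^n$ outside the range of $Q_{\mu_j}(ij)$. Put
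\[
f_j(Z)=\Re(Z^jv_j),\qquad
\varphi_j(Z)=-\frac{\ell_{\mu_j}(ij)v_j}{2(ij-i)^\nu}Z^j-\frac{\ell_{\mu_j}(-ij)\bar v_j}{2(-ij-i)^\nu}\bar Z^j .
\]
With this choice,
\[
R_j(Z):=(\p_z-i)^\nu\varphi_j(Z)+\ell_{\mu_j}(\p_z)f_j(Z)
\]
vanishes whenever $Z$ is a constant multiple of $e^{iz}$. Take cutoffs $\chi_j(\mu)$ with disjoint supports in $\mu>0$ and $\chi_j(\mu_j)=1$. Scale $v_j$ so that $\chi_jf_j$ and $\chi_j\varphi_j$ have $C^j$ norm at most $\mu_j^j$ on $|Z|\le1$. Then $f=\sum\chi_jf_j$ and $\varphi=\sum\chi_j\varphi_j$ are smooth, and vanish to infinite order at $\mu=0$. Define $Z$ implicitly by
\[
Z+\varphi(Z,\mu)=q_\mu(\p_x)u .
\]
At $\mu=0$, the nonlinearity in \eqref{bad} is cubic. Since $Q_\mu(i)r=0$, formula \eqref{gamma} gives
\[
\gamma=\ell N_0(i)r=-\lambda_\mu .
\]
So $\Re\gamma<0$, and $\alpha=1$ at $\kappa=0$.

\emph{Step 3: nonexistence.} Let $\mu=\mu_j=\e^2$ and $k=1$. Suppose that $(U,\Omega)$ is a solution with $\|U-\e e_1\|_m\le c\e$. The equation reads
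\begin{equation}\label{badprofile}
Q_\mu(\p_z)U+f_j(Z)+W=0,\qquad W:=(|Z|^2-\e^2)N_\mu(\p_z)U-\Omega U' .
\end{equation}
Put $\vartheta=c+\e$, and write $Z=\e e^{iz}(1+y)$, so that $\|y\|_1\le C\vartheta$. After a translation of size $O(\vartheta)$, the mean $y_0$ of $y$ is real, and $\|U-\e e_1\|_m\le C\vartheta\e$. Apply $\ell_\mu(\p_z)$ to \eqref{badprofile}. By \eqref{factor},
\begin{equation}\label{Zeq}
\e e^{iz}\p_z^\nu y+\ell_\mu(\p_z)W+R_j(Z)=0 .
\end{equation}
Since $R_j(\e e^{iz})=0$, the smallness of $f_j$ and $\varphi_j$ gives $\|R_j(Z)\|_{1-\nu}\le C\e^4\|y\|_1$. Also $\|W\|\le C\e(\e^2\|y\|_1+|\Omega|)$. Taking the $H^{1-\nu}$ norm of \eqref{Zeq}, we obtain, for small $\e$,
\[
\|y-y_0\|_1\le C\cE,\qquad\cE:=\e^2|y_0|+|\Omega| .
\]
It follows that $|Z|^2-\e^2=2\e^2y_0+O(\vartheta\cE)$ in $L^\infty$. Hence
\[
\hat W(1)=\e\big(\e^2y_0N_0(i)r-\tfrac i2\Omega r+O(\vartheta\cE)\big).
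\]
The coefficient of $e^{iz}$ in \eqref{Zeq} gives $\ell_\mu(i)\hat W(1)=O(\e^2\cE)$. Therefore
\[
\e^2y_0\lambda_\mu+\tfrac i2\Omega=O(\vartheta\cE).
\]
Because $\Re\lambda_\mu\ne0$, the left side has modulus at least $\cE/C$. For small $c$ and large $j$, this forces $\cE=0$. Thus $Z=\e e^{iz}$ and $W=0$. The coefficient of $e^{ijz}$ in \eqref{badprofile} now gives $Q_{\mu_j}(ij)\hat U(j)=-\e^jv_j/2$, contrary to the choice of $v_j$.
\end{proof}

\begin{remark}
If we take $f=\varphi=0$ instead, uniqueness fails. Let $Q_{\mu_j}(ij)v=0$ with $v\ne0$. Then $q_{\mu_j}(ij)v=0$ by \eqref{factor}. So $\sqrt{\mu_j}\,e_1+\Re(\beta e^{ijz}v)$ is a wave with $\Omega=0$ for every $\beta\in\CC$.
\end{remark}

\subsection{Construction of the deformations}

Let $A_*$ and $B$ now denote the real matrices defined by
\begin{equation}\label{reverse}
\diag(w^{m_j})P_0(1/w)=A_*+wB+O(w^2).
\end{equation}
For $m=1$, this agrees with the notation of Theorem \ref{hyperbolic}.

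\begin{lemma}\label{transverse}
Let $u\in\Sigma$ satisfy $u^{(l)}(0)=0$ for $0\le l\le m-3$. Put $x_0=u^{(m-2)}(0)$ and $x_1=u^{(m-1)}(0)$, with $x_0=0$ if $m=1$. If $A_*x_0=0$ and $A_*x_1+Bx_0=0$, then $u=0$.
\end{lemma}

\begin{proof}
Take the Laplace transform $\tilde u(s)$, $\Re s>0$, in $P_0(\p_z)u=0$. In a row of order $m$, the boundary term is the corresponding entry of $sA_*x_0+A_*x_1+Bx_0$. In a row of order $m-1$, it is the corresponding entry of $A_*x_0$. So $P_0(s)\tilde u(s)=0$. Since $\det P_0(0)\ne0$ by (H3), we conclude that $\tilde u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Part (1) is in Proposition \ref{criteria}. Suppose $\delta\ge2$, so that the determinant of \eqref{reverse} is $O(w^2)$. There are two cases.
\begin{enumerate}
\item[(i)] If $\dim\ker A_*\ge2$, choose independent real $v_0,v_1\in\ker A_*$, and put $v=v_0+iv_1$.
\item[(ii)] If $\ker A_*=\RR v_0$, the vanishing of the linear term of the determinant means that $Bv_0$ is in the range of $A_*$. Choose a real $v_1$ with $A_*v_1+Bv_0=0$, and put $v=v_0+i\mu v_1$.
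\end{enumerate}
We construct $Q_\mu$ one row at a time. Identify a row of degree at most $m_l$ with a linear form on the space $(\RR^n)^{m_l+1}$ of jets at $z=0$. For $\mu\ne0$, the vector
\[
X(\mu)=\big((i\mu)^{m_l}v,\dots,i\mu v,v\big)
\]
is a nonzero multiple of the jet of $e^{-iz/\mu}v$. Put $X_1=\Re X$. Put $X_2=\Im X$ in case (i), and $X_2=\mu^{-1}\Im X$ in case (ii). Both are polynomial in $\mu$. We have $X_1(0)=(0,\dots,0,v_0)$, while $X_2(0)$ is $(0,\dots,0,v_1)$ in case (i) and $(0,\dots,0,v_0,v_1)$ in case (ii).

These two vectors are independent, and the $l$th row of $P_0$ annihilates them. By Lemma \ref{transverse}, their span contains the jet of no nonzero element of $\Sigma$. Hence the space spanned by $X_1(\mu)$, $X_2(\mu)$ and the jets of $\Sigma$ has constant dimension for small $\mu$, and varies smoothly. Define the $l$th row of $Q_\mu$ as the $l$th row of $P_0$ composed with the projection onto the orthogonal complement of this space.

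Then $Q_0=P_0$, $Q_\mu(\p_z)\Sigma=0$, and $Q_\mu(i/\mu)\bar v=0$. So $Q_\mu$ is a resonant deformation, with $\mu_j=1/j$. The system \eqref{bad} is quasilinear. It has the prescribed orders, since $Z$ involves at most $m-1$ derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyperbolic}]
The frozen symbol is $i\xi(A(u;\mu)+dI)+B$ plus a small matrix independent of $\xi$. So \eqref{RM} implies Hypothesis \ref{h:res}, with all $\tau_l=1$ and $\sigma=0$.

Suppose that \eqref{RM} fails. By Lemma \ref{transverse}, the map $u\mapsto u(0)$ is injective on $\Sigma$, and its image meets $\ker A_*$ only in $0$. So there are real matrices $M$ and $E$ such that $E=I$ on $\ker A_*$, while $u'(0)=Mu(0)$ and $Eu(0)=0$ for $u\in\Sigma$. For $A\in\cM$ and $\theta\in\RR$, put
\[
Q^{A,\theta}(s)=sA+B-(A-A_*)M+\theta E .
\]
By translation invariance, $Q^{A,\theta}(\p_z)\Sigma=0$.

There are $A_l\to A_*$ in $\cM$, $\xi_l\to+\infty$, and unit vectors $v_l\in\CC^n$ with $(i\xi_lA_l+B)v_l\to0$. The bound on $e^{iA}$ gives $|(i\xi A-\lambda_0)^{-1}|\le C/\lambda_0$ for $A\in\cM$ and $\lambda_0>0$. So $T_l=(i\xi_lA_l+B-\lambda_0)^{-1}$ is bounded for a fixed large $\lambda_0$. Pass to a subsequence with $T_l\to T$ and $v_l\to v$. Then $(I+\lambda_0T)v=0$. Also $A_lT_l=O(1/\xi_l)$, so $A_*T=0$ and $ET=T$. It follows that
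\[
\det\big(Q^{A_l+\theta_2I/\xi_l,\ \theta_1}(i\xi_l)\,T_l\big)\longrightarrow\det\big(I+(\lambda_0+\theta_1+i\theta_2)T\big),
\]
locally uniformly in $(\theta_1,\theta_2)\in\RR^2$. The limit is a polynomial in $\theta_1+i\theta_2$ that vanishes at $0$ and equals $1$ at $-\lambda_0$. It therefore has nonzero winding number on small circles about $0$. Hence, for large $l$, the left side has zeros, which can be chosen to tend to $0$.

Thus $(A_*,0,0)$ lies in the closure of
\[
\big\{(A,\theta,w)\in\cM\times\RR^2:\ w>0,\ \det\big(wQ^{A,\theta}(i/w)\big)=0\big\}.
\]
This set is defined by polynomial equations and a strict polynomial inequality. For such a set, the curve selection lemma \cite[Lemma 3.1]{Mil} provides a real analytic arc $(A,\theta,w)(\mu)$ that starts at the given point of the closure and lies in the set for small $\mu>0$. Choose $\mu_j\downarrow0$ with $w(\mu_j)=1/j$. Then $Q_\mu=Q^{A(\mu),\theta(\mu)}$ is a resonant deformation. The coefficient of $u_x$ in \eqref{bad} is $\cL_1(\mu)+|Z|^2(A(\mu)-\cL_1(\mu))/\mu$, which lies in $\cM$.

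Finally, let $\cM$ consist of the symmetric matrices. If \eqref{RM} fails, the unit vector $v\in\CC^n$ above satisfies $A_*v=0$ and $\Re\langle Bv,v\rangle=0$. So the real quadratic form $\langle B\cdot,\cdot\rangle$ is not definite on $\ker A_*$, and it has a nontrivial zero there. Conversely, let $v\in\ker A_*$ be a real unit vector with $\langle Bv,v\rangle=0$. For small $t\ne0$, the matrix $A=A_*+t(I-vv^T)$ has kernel $\RR v$ and range $v^\perp$. Solve $Ay=-Bv$. Then $(i\xi A+B)(v+y/(i\xi))\to0$ as $\xi\to\infty$, so \eqref{RM} fails.
\end{proof}

\subsection{Examples}

\begin{example}
For $\zeta_1,\zeta_2\in\CC$ and $y\in\RR^2$, take the linear part
\[
\p_t\zeta_1=(\p_x-i)\zeta_2+\mu\zeta_1,\qquad\p_t\zeta_2=(\p_x-i)\zeta_1-\zeta_2,\qquad
\p_ty=\begin{pmatrix}0&1\\-1&-1\end{pmatrix}y .
\]
Its eigenvalues solve $(\lambda-\mu)(\lambda+1)+(k\mp1)^2=0$ or $\lambda^2+\lambda+1=0$. So Hypothesis \ref{h:turing} holds, with $d_*=0$ and a uniform spectral gap at high frequency. The matrix $A_*$ is symmetric, its kernel is the $y$-plane, and $\langle By,y\rangle=-y_2^2$. By Theorem \ref{hyperbolic}, some symmetric hyperbolic system with this linear part is obstructed. Thus well-posedness, together with a gap at the background state alone, is not enough.
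\end{example}

\begin{proof}[Proof of Proposition \ref{examples}]
The eigenvalues of the symbol are $\mu-(k\mp1)^2$, $-1$, $-1$. So Hypothesis \ref{h:turing} holds with $k_*=1$ and $\Omega_*=0$. Normalize $e_1$ to be $(\zeta,v)=(e^{iz},0)$. Then $\gamma=-1$.

The frozen symbols are block triangular. The $\zeta$-block is $-\xi^2I+O(|\xi|)$, and the coupling is $O(|\xi|)$. The $v$-block is $-I$ plus a skew-Hermitian matrix, for $S_u(\xi)$ in cases (a) and (c), and for $P$ in case (b). In cases (a) and (c), the Hermitian part of $S_u(\xi)$ is therefore bounded above, and \eqref{damp} follows. In case (b), $P^{-1}$ is bounded, which is the stated bound for all $\tau_l=2$ and $\sigma=0$.

Apply Theorem \ref{main} to the $\zeta$-equation alone, which has defect $0$. Up to translation, its small nonzero waves are exactly
\[
\zeta=ae^{iz},\qquad a^2=\mu-(k-1)^2>0,\qquad\Omega=0 .
\]
If $\zeta=0$, then $\Omega v'=-v$, so $v=0$. Otherwise $\Re\zeta=a\cos z$. In the three cases put, respectively,
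\[
y_\eta=\hat v(\eta),\qquad y_\eta=\eta^2\hat v(\eta),\qquad y_\eta=\eta\hat v(\eta).
\]
Then $y_0=0$; in case (a) this is the mean of the $v$-equation. For $\eta\ge1$, that equation becomes
\[
y_{\eta-1}+y_{\eta+1}=c_\eta y_\eta+\beta\,\mathbf 1_{\{\eta=2\}},\qquad\beta\ne0,
\]
where $|c_\eta|=2/(ak\eta)$ in case (a), and $|c_\eta|=2/(ak^2\eta^2)$ in cases (b) and (c).

Let $M_\eta=\max(|y_\eta|,|y_{\eta+1}|)$. If $M_2=0$, the equation for $\eta=1$ gives $y_1=0$, and the equation for $\eta=2$ gives $\beta=0$. So $M_2>0$. For $\eta\ge3$, the recurrence gives $M_{\eta-1}\le(1+|c_\eta|)M_\eta$. Hence
\[
M_\eta\ge M_2\exp\Big(-\sum_{j=3}^\eta|c_j|\Big).
\]
In case (a), this yields $M_\eta\ge M_2\,\eta^{-2/(ak)}$, so $v\notin H^{2/(ak)}$. In cases (b) and (c), the sum converges, so $y_\eta$ does not tend to $0$. This is impossible for $v\in H^2$.
\end{proof}

\begin{thebibliography}{MTZ}

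\bibitem[BS1]{BS1} T. Belin and G. Schneider, \emph{On the Ginzburg-Landau approximation for quasilinear pattern forming reaction-diffusion-advection systems}, arXiv:2601.16145.

\bibitem[BS2]{BS2} T. Belin and G. Schneider, \emph{A Ginzburg-Landau approximation theorem for quasilinear pattern-forming systems in uniformly local Sobolev spaces}, arXiv:2608.19035.

\bibitem[DN]{DN} A. Douglis and L. Nirenberg, \emph{Interior estimates for elliptic systems of partial differential equations}, Comm. Pure Appl. Math. 8 (1955), 503--538.

\bibitem[KaN]{KaN} Y. Kagei and T. Nishida, \emph{Traveling waves bifurcating from plane Poiseuille flow of the compressible Navier-Stokes equation}, Arch. Ration. Mech. Anal. 231 (2019), 1--44.

\bibitem[Ka]{Ka} T. Kato, \emph{Locally coercive nonlinear equations, with applications to some periodic solutions}, Duke Math. J. 51 (1984), 923--936.

\bibitem[KN]{KN} J. J. Kohn and L. Nirenberg, \emph{Degenerate elliptic-parabolic equations of second order}, Comm. Pure Appl. Math. 20 (1967), 797--872.

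\bibitem[MTZ]{MTZ} G. M\'etivier, B. Texier, and K. Zumbrun, \emph{Existence of quasilinear relaxation shock profiles}, arXiv:0908.4048.

\bibitem[Me]{Me} Y. Meyer, \emph{Remarques sur un th\'eor\`eme de J.-M. Bony}, Rend. Circ. Mat. Palermo (2), Suppl. 1 (1981), 1--20.

\bibitem[Mi]{Mi} A. Mielke, \emph{The Ginzburg-Landau equation in its role as a modulation equation}, Handbook of Dynamical Systems, Vol. 2, North-Holland, 2002, 759--834.

\bibitem[Mil]{Mil} J. Milnor, \emph{Singular Points of Complex Hypersurfaces}, Ann. of Math. Studies 61, Princeton University Press, 1968.

\bibitem[Mo]{Mo} J. Moser, \emph{A rapidly convergent iteration method and non-linear partial differential equations I}, Ann. Scuola Norm. Sup. Pisa (3) 20 (1966), 265--315.

\bibitem[PYZ]{PYZ} A. Pogan, J. Yao, and K. Zumbrun, \emph{$O(2)$ Hopf bifurcation of viscous shock waves in a channel}, arXiv:1401.2197.

\bibitem[Ra]{Ra} P. H. Rabinowitz, \emph{A rapid convergence method for a singular perturbation problem}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 1--17.

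\bibitem[Re]{Re} M. Renardy, \emph{A centre manifold theorem for hyperbolic PDEs}, Proc. Roy. Soc. Edinburgh Sect. A 122 (1992), 363--377.

\bibitem[WZ1]{WZ1} A. Wheeler and K. Zumbrun, \emph{Convective Turing bifurcation}, arXiv:2101.07239.

\bibitem[WZ2]{WZ2} A. Wheeler and K. Zumbrun, \emph{Diffusive stability of convective Turing patterns}, arXiv:2101.08360.

\bibitem[WZ3]{WZ3} A. Wheeler and K. Zumbrun, \emph{Convective Turing bifurcation with conservation laws}, arXiv:2305.16457.

\end{thebibliography}

\end{document}
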